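\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\sA{\mathcal{A}}
\newcommand\eps{\varepsilon}
\newcommand\re{\mathrm{re}}
\newcommand\im{\mathrm{im}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator\diag{diag}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Phase retrieval with fewer projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha(n)$ be the number of ones in the binary expansion of $n$. For every $M\geq 3$ we construct $2M-\alpha(M-1)$ subspaces of $\R^M$ such that each vector is determined up to sign by the lengths of its projections onto them. It follows that Edidin's bound of $2M-1$ projections is sharp exactly when $M=2^k+1$, and that the proposed lower bound of $2M-2$ is false. For almost all $M$ the saving has order $\log M$, which is the largest order possible. We also show that $4M-3-\alpha(M-1)$ projections suffice in $\C^M$.
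\end{abstract}
\maketitle

\section{Introduction}
Recovering a vector in $\R^M$ from the magnitudes of its frame coefficients takes exactly $2M-1$ frame vectors \cite{BCE:06}. Cahill, Casazza, Peterson and Woodland \cite{CCPW:13} asked how many measurements are needed when the lines spanned by the frame vectors are replaced by subspaces of any dimension. In this paper we show that subspaces can do better than lines by an unbounded amount.

We first fix notation. A collection $\Phi=(P_1,\ldots,P_N)$ of orthogonal projections of $\R^M$ defines a map
$$\sA_\Phi\colon \R^M/\pm1\to\R^N,\qquad x\mapsto\left(\|P_1x\|^2,\ldots,\|P_Nx\|^2\right).$$
We say that $\Phi$ \emph{admits phase retrieval} if $\sA_\Phi$ is injective, and we let $p(M)$ be the smallest size of such a collection.

The bound $p(M)\leq 2M-1$ was proved in \cite{CCPW:13}. Edidin \cite{Edi:17} showed that a generic collection of $2M-1$ projections, of any ranks between $1$ and $M-1$, admits phase retrieval. He and Xu \cite{Xu:18} independently proved that $p(M)=2M-1$ when $M=2^k+1$. To our knowledge, smaller collections of projections have been found only in $\R^4$, where six planes \cite{Xu:18} or six hyperplanes \cite{Hyp:18} suffice. More is known if the projections are replaced by general quadratic forms. For even $M$, Wang and Xu \cite{WX:19} showed that $2M-2$ forms suffice, and Frick \cite{Fri:26} recently showed that these can be taken positive definite when $M\geq4$.

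Our main result improves on each of these upper bounds. Write $\alpha(n)$ for the number of ones in the binary expansion of $n$.

\begin{Thm}\label{Thm.main}
For every $M\geq3$ there is a collection of
$$N=2M-\alpha(M-1)$$
orthogonal projections of $\R^M$ which admits phase retrieval. One can take $M-1$ of them to have rank $2$ and the others to have rank $\lceil M/2\rceil$.
\end{Thm}

Together with the lower bounds recalled in Section \ref{sec.lower}, this gives the converse of the theorem of Edidin and Xu, and it gives the typical order of magnitude of $2M-p(M)$.

\begin{Cor}\label{Cor.main}
Let $M\geq3$.
\begin{enumerate}
\item $p(M)=2M-1$ if and only if $M=2^k+1$ for some $k$.
\item If $M=2^k+2$ with $k\geq1$, then $p(M)=2M-2$.
\item There is a constant $C$ such that, for each $\eps>0$, the inequalities
$$\left(\tfrac12-\eps\right)\log_2M\leq 2M-p(M)\leq C\log_2M$$
hold for all $M$ in a set of natural density one.
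\end{enumerate}
\end{Cor}

\begin{Remark}
Phase retrieval by hyperplanes requires at least $2M-2$ of them \cite{Hyp:18}. The same lower bound for arbitrary subspaces was proposed in \cite{CG:20}, whose authors have noted a gap in their argument. By Theorem \ref{Thm.main} this bound fails whenever $\alpha(M-1)\geq3$. For instance, $13$ projections suffice in $\R^8$.
\end{Remark}

\begin{Remark}
We do not determine $p(M)$ for all $M$. A collection of $N$ projections admitting phase retrieval gives a smooth embedding of $\R\P^{M-1}$ in $\R^{N-1}$, and the optimal dimension for such embeddings is itself unknown. For $M=2^r\geq 8$, James \cite{Jam:63} proved that $\R\P^{M-1}$ does not immerse in $\R^{2M-2r-4}$. In these dimensions we therefore have $2M-2r-2\leq p(M)\leq 2M-r$.
\end{Remark}

\begin{Remark}
Let $\Delta(N,2)$ be the least dimension in which any $N$ absolutely continuous probability measures can be simultaneously cut into four equal parts by two hyperplanes. Ramos conjectured that $\Delta(N,2)=\lceil 3N/2\rceil$. Frick \cite[Lemma 3.2]{Fri:26} proved that $\Delta(N,2)\geq N+M$ if some $N$ positive semidefinite forms admit phase retrieval in $\R^M$, and deduced that the conjectured value is too small by at least one for infinitely many $N$. His lemma and Theorem \ref{Thm.main} give $\Delta(N,2)\geq(3N+r)/2$ for $N=2^{r+1}-r$ and $r\geq2$. So the error in the conjecture is unbounded.
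\end{Remark}

The proof of Theorem \ref{Thm.main} starts from Hermitian forms which determine a complex vector up to a phase. Such forms, with a saving given by a binary digit sum, come from Milgram's bilinear maps \cite{Mil:67}, as observed by Mukherjee \cite{Muk:81} and by Heinosaari, Mazzarella and Wolf \cite{HMW:13}. We perturb them in directions transverse to their image, so that they also determine the phase up to sign. This costs one or two further measurements. We then replace the perturbed forms by projections without increasing their number. There is a topological precedent in the work of Mahowald and Milgram \cite{MM:68}, who built on Milgram's maps to embed real projective spaces smoothly. A smooth embedding need not be quadratic, however, and so it does not provide measurements.

A simpler argument applies in $\C^M$, where vectors are to be recovered up to a scalar of modulus one. Here $4M-4$ generic projections suffice \cite{WX:19}. In $\C^4$ the least number of rank one projections is $11$ \cite{Vin:15, HK:26}.

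\begin{Thm}\label{Thm.complex}
For every $M\geq2$ there is a collection of $4M-3-\alpha(M-1)$ orthogonal projections of $\C^M$ which admits phase retrieval. This number is minimal if $M\geq5$ is odd and $\alpha(M-1)\leq3$.
\end{Thm}

\begin{Remark}
For arbitrary Hermitian forms, upper bounds of this size are already in \cite{HMW:13, WX:19}. The new point in Theorem \ref{Thm.complex} is that projections suffice.
\end{Remark}

Finally, we check that no saving is possible for generic real collections. Thus Edidin's generic bound is sharp for all dimensions and ranks. A corresponding statement for complex frames was proved by Li \cite{Li:26}.

\begin{Prop}\label{Prop.generic}
Let $N\leq2M-2$ and $1\leq k_1,\ldots,k_N\leq M-1$. Among the collections of projections of $\R^M$ with these ranks, those which do not admit phase retrieval contain a non-empty Euclidean open set.
\end{Prop}

\section{Background on quadratic maps}

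\subsection{Nonsingular maps}\label{sec.nonsing}
Let $V$ be a finite-dimensional real vector space. A \emph{quadratic map} $F\colon V\to\R^N$ is a map whose components are quadratic forms. We use the same letter for its polarization, the symmetric bilinear map
$$F(x,y)=\tfrac14\left(F(x+y)-F(x-y)\right).$$
We call $F$ \emph{nonsingular} if $F(x,y)\neq0$ whenever $x$ and $y$ are non-zero. The formula shows that $F$ is nonsingular if and only if it is injective on $V/\pm1$. For projections this is the criterion of \cite[Theorem 1.1]{Edi:17}; see \cite{WX:19} for the general case.

Nonsingularity is unaffected by an invertible linear change of coordinates in $\R^N$. It is an open condition on $F$, because it can be tested on pairs of unit vectors.

Euclidean spaces of the same dimension are isometric, so in constructing projections we are free to choose the inner product on $V$. If linear forms $\ell_1,\ell_2$ are orthogonal and have the same non-zero length for the dual inner product, then $\ell_1(x)^2+\ell_2(x)^2$ is a positive multiple of $\|Px\|^2$ for an orthogonal projection $P$ of rank $2$.

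\subsection{Lower bounds}\label{sec.lower}
The following results rest on non-embedding theorems for projective spaces. We use them only for the optimality statements in Corollary \ref{Cor.main} and Theorem \ref{Thm.complex}.

\begin{Thm*}[{\cite[Theorem 5.1]{WX:19}}]
There is an absolute constant $C$ such that every nonsingular quadratic map $\R^M\to\R^N$ with $M\geq3$ has $N\geq2M-C\log_2M$. Moreover, for $k\geq1$ one has $N\geq2M-1$ if $M=2^k+1$, and $N\geq2M-2$ if $M=2^k+2$.
\end{Thm*}

\begin{Thm*}[{\cite{HMW:13}, \cite[Section 5]{WX:19}}]
Let $M\geq5$ and $\alpha=\alpha(M-1)$. If $N$ Hermitian forms determine every vector of $\C^M$ up to a phase, then $N\geq4M-2-2\alpha$. For odd $M$ this bound increases by $1$ if $\alpha\equiv2\pmod4$ and by $2$ if $\alpha\equiv3\pmod4$.
\end{Thm*}

\subsection{Hermitian forms on polynomials}\label{sec.herm}
The forms in this subsection are a version of Milgram's construction \cite{Mil:67}. We include proofs because we need their exact shape.

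Fix $m\geq1$. Let $W$ be the space of real polynomials in $t$ of degree at most $m$, and let $X=W\oplus iW$ be the corresponding space of complex polynomials. We write $x\in X$ as $x=a+ib$ with $a,b\in W$. For $j\geq0$ set $m_j=\lfloor m/2^j\rfloor$. Grouping exponents by their residues modulo $2^j$ gives a unique expression
$$x(t)=\sum_{\rho=0}^{2^j-1}t^\rho\,x_{j,\rho}(t^{2^j}),\qquad \deg x_{j,\rho}\leq m_j.$$
For integers $c,j,s$ define Hermitian forms on $X$ by
\begin{align*}
h_c(x)&=|x(c)|^2, &&-m\leq c\leq m,\\
g_{j,s}(x)&=\sum_\rho\Im\left(\overline{x_{j,\rho}(s)}\,x_{j,\rho}(-s)\right), &&j\geq0,\quad 1\leq s\leq m_j.
\end{align*}
We regard them as real quadratic forms, so that for example $h_c(x,y)=\Re\big(\overline{x(c)}y(c)\big)$. Each $g_{j,s}(a+ib)$ is a bilinear function of $(a,b)$. By Legendre's formula the number of forms $g_{j,s}$ is
\begin{equation}\label{eq.legendre}
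\sum_{j\geq0}m_j=2m-\alpha(m).
\end{equation}

\begin{Lemma}\label{lem.rational}
If $x,y\in X$, $x\neq0$, and $h_c(x,y)=0$ for all $c$, then $y=iRx$ for a real rational function $R$.
\end{Lemma}
\begin{proof}
Write $y=a'+ib'$. The polynomial $aa'+bb'$ has degree at most $2m$ and has $2m+1$ roots, so it is zero. Hence $y/x=i(ab'-a'b)/(a^2+b^2)$.
\end{proof}

\begin{Lemma}\label{lem.descent}
Let $x,y\in X$ with $x\neq0$, and suppose that $y(t)=iR(t^{2^j})x(t)$ for a real rational function $R$. For real $u$ put
$$f_\rho(u)=\Im\left(\overline{x_{j,\rho}(u)}\,y_{j,\rho}(-u)+\overline{y_{j,\rho}(u)}\,x_{j,\rho}(-u)\right),\qquad f=\sum_\rho f_\rho.$$
Then the $f_\rho$ are odd real polynomials of degree less than $2m_j$, and these polynomials satisfy $|f_\rho|\leq|f|$ on the imaginary axis. If $f=0$, then $R$ is even, so $y/(ix)\in\R(t^{2^{j+1}})$.
\end{Lemma}
\begin{proof}
Replacing $u$ by $-u$ conjugates the expression in parentheses, so $f_\rho$ is odd. Its degree is at most $2m_j$, hence less than $2m_j$.

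The monomials $t^\rho$ with $0\leq\rho<2^j$ are a basis of $\C(t)$ over $\C(t^{2^j})$. Therefore $y_{j,\rho}=iRx_{j,\rho}$, and
$$f_\rho(u)=\big(R(-u)-R(u)\big)\,n_\rho(u),\qquad n_\rho(u)=a_{j,\rho}(u)a_{j,\rho}(-u)+b_{j,\rho}(u)b_{j,\rho}(-u).$$
This is an identity of rational functions. For imaginary $u$ we have
$$n_\rho(u)=|a_{j,\rho}(u)|^2+|b_{j,\rho}(u)|^2\geq0,$$
which gives $|f_\rho|\leq|f|$ there. It also shows that $\sum_\rho n_\rho$ is not the zero polynomial, since $x\neq0$. Thus $f=0$ forces $R(-u)=R(u)$.
\end{proof}

\begin{Prop}\label{Prop.herm}
Let $x,y\in X$ with $x\neq0$. All the numbers $h_c(x,y)$ and $g_{j,s}(x,y)$ vanish if and only if $y$ is a real multiple of $ix$.
\end{Prop}
\begin{proof}
They vanish for $y\in\R\,ix$ because the forms are Hermitian. Conversely, suppose that they vanish. We show by induction that $y/(ix)\in\R(t^{2^j})$ for every $j$. The case $j=0$ is Lemma \ref{lem.rational}. If the claim holds for $j$, then the odd polynomial $f$ of Lemma \ref{lem.descent} satisfies $f(s)=2g_{j,s}(x,y)=0$ for $1\leq s\leq m_j$. It has at least $2m_j+1$ roots, so it is zero, and the claim holds for $j+1$. The degree of the rational function $y/(ix)$ is now divisible by every power of $2$, so this function is a real constant.
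\end{proof}

\section{Proof of Theorem \ref{Thm.main}}
Fix $M\geq3$ and write $M=2m+2$ or $M=2m+1$. With $W$ and $X$ as in Section \ref{sec.herm}, set
$$B=\begin{cases}W&\text{if $M$ is even},\\ \{b\in W\mid b(0)=0\}&\text{if $M$ is odd},\end{cases}
\qquad V=W\oplus iB,\qquad U=B\oplus iB.$$
Then $\dim_\R V=M$ and $U=V\cap iV$. Let $d=\dim B=\lfloor M/2\rfloor$, and let $S$ consist of the first $d$ terms of the list $1,-1,2,-2,\ldots,m,-m$. The values at the points of $S$ are real coordinates on $B$ and complex coordinates on $U$. Let $\Gamma=\{-m,\ldots,m\}$ if $M$ is even, and let $\Gamma=\{-m,\ldots,m\}\smallsetminus\{0\}$ if $M$ is odd. In both cases $|\Gamma|=M-1$.

Define a quadratic map $H\colon X\to\R^N$, with components indexed by the elements $c\in\Gamma$, the pairs $(j,s)$, and two further symbols $\re$ and $\im$, as follows:
$$H_c=h_c,\qquad H_{j,s}=g_{j,s},\qquad H_\im=0,\qquad H_\re=\begin{cases}0&\text{if $M$ is even},\\ h_0&\text{if $M$ is odd}.\end{cases}$$
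By \eqref{eq.legendre} the number of components is
$$N=(M-1)+(2m-\alpha(m))+2=2M-\alpha(M-1),$$
where we used $\alpha(2m)=\alpha(m)$ and $\alpha(2m+1)=\alpha(m)+1$.

By Proposition \ref{Prop.herm}, the only pairs of non-zero vectors of $V$ on which $H$ vanishes are, up to real scalars, the pairs $(x,ix)$ with $x\in U$. We will remove these zeros by a perturbation. In the compactness arguments below, unit vectors refer to a fixed auxiliary Euclidean norm on $X$.

\subsection{A transverse perturbation}
For non-zero $x\in X$, consider the linear subspace
$$T_x=\{H(x,v)\mid v\in X\}\subset\R^N.$$
It is the image of the derivative of $H$ at $x$.

\begin{Lemma}\label{lem.tangent}
The spaces $T_x$ have the following properties.
\begin{enumerate}
\item $T_{\lambda x}=T_x$ for every non-zero $\lambda\in\C$.
\item If $x_n\to x\neq0$ and $\tau_n\to\tau$ with $\tau_n\in T_{x_n}$, then $\tau\in T_x$.
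\item Let $x\in U\smallsetminus\{0\}$, $\tau\in T_x$ and $1\leq s\leq m$. Then $\tau_\re=\tau_\im=0$. If $x(s)=0$, then $\tau_s=0$. If $x(s)=x(-s)=0$, then $\tau_s=\tau_{-s}=\tau_{0,s}=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (1) follows from $H(\lambda x,\lambda v)=|\lambda|^2H(x,v)$. By Proposition \ref{Prop.herm} and compactness, there is $\mu>0$ such that $\|H(x,v)\|\geq\mu\|x\|\|v\|$ whenever $v\perp ix$. In (2) we can therefore write $\tau_n=H(x_n,v_n)$ with $v_n$ bounded, and pass to a convergent subsequence. Part (3) follows from the formulas for the components, since $g_{0,s}(x)=\Im\big(\overline{x(s)}x(-s)\big)$, and since $x(0)=0$ on $U$ when $M$ is odd.
\end{proof}

The next proposition is the main step. The idea is to treat the coordinates on $U$ two at a time. When $x(s)$ and $x(-s)$ both vanish, three components vanish on $T_x$. Three suitable real quadratic forms are enough to detect this pair of complex numbers. The components $\re$ and $\im$ can then be used again for the next pair.

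\begin{Prop}\label{Prop.transverse}
There is a quadratic map $K\colon X\to\R^N$ such that $K(x)\notin T_x$ for every non-zero $x\in U$, and whose components have the following form.
\begin{enumerate}
\item $K_\re(x)=\sum_{c\in S}\gamma_c\Re\big(x(c)^2\big)$ with all $\gamma_c>0$.
\item $K_c(x)=\xi_c\Im\big(x(c)x(-c)\big)+\eta_c\Re\big(x(c)^2\big)$ for $c\in\Gamma$, where the real numbers $\xi_c,\eta_c$ are zero unless both $c$ and $-c$ lie in $S$.
\item $K_\im$ and the $K_{j,s}$ are real linear combinations of the forms $\Im\big(x(c)^2\big)$, $c\in S$.
\end{enumerate}
\end{Prop}

Let $r=\lfloor d/2\rfloor$. For $1\leq s\leq r$ and $0<\delta\leq1$, define a quadratic map $J=J^{s,\delta}\colon\C^2\to\R^N$ by
\begin{align*}
J_\re(z,w)&=\Re(z^2+\delta^2w^2), & J_s(z,w)&=\Im(zw)+\tfrac12\Re(z^2),\\
J_\im(z,w)&=\Im(z^2-\delta^2w^2), & J_{-s}(z,w)&=\delta\left(\Im(zw)-\tfrac12\Re(w^2)\right),\\
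&& J_{0,s}(z,w)&=\delta\,\Im(z^2-w^2),
\end{align*}
with all other components zero.

\begin{Lemma}\label{lem.block}
Fix $s$ with $1\leq s\leq r$.
\begin{enumerate}
\item The only common zero of $J_s$, $J_{-s}$ and $J_{0,s}$ is $(0,0)$.
\item If $\delta$ is sufficiently small, then $J(x(s),x(-s))\notin T_x$ for every $x\in U$ such that $(x(s),x(-s))\neq(0,0)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
At a common zero of the three forms we have $\Re(z^2+w^2)=\Im(z^2-w^2)=0$, that is, $z^2+\overline w^2=0$. So $z=\pm i\overline w$ and $\Im(zw)=\pm|w|^2$. Hence $0=|J_s|\geq|w|^2/2$, which proves (1).

If (2) fails, there are $\delta_n\to0$ and unit vectors $x_n\in U$ such that $(z_n,w_n)=(x_n(s),x_n(-s))$ is non-zero and $J^{s,\delta_n}(z_n,w_n)\in T_{x_n}$. We may assume that $x_n$ converges to a unit vector $x\in U$. Since $J_\re+iJ_\im=z^2+\delta^2\overline w^2$, Lemma \ref{lem.tangent}(3) gives $z_n=\pm i\delta_n\overline w_n$. In particular $w_n\neq0$ and $x(s)=0$. Consider the vectors
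$$\frac{J^{s,\delta_n}(z_n,w_n)}{\delta_n|w_n|^2}\in T_{x_n}.$$
All of their components have absolute value at most $2$. The component indexed by $s$ has absolute value at least $1-\delta_n/2\geq1/2$. By Lemma \ref{lem.tangent}(2), a subsequence converges to some $\tau\in T_x$ with $\tau_s\neq0$. As $x(s)=0$, this contradicts Lemma \ref{lem.tangent}(3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop.transverse}]
For $1\leq s\leq r+1$ let
$$U_s=\{x\in U\mid x(c)=0\text{ for }c=\pm1,\ldots,\pm(s-1)\}.$$
By descending induction we construct quadratic maps $K^s$ with $K^s(x)\notin T_x$ for all non-zero $x\in U_s$.

If $d$ is even, then $U_{r+1}=0$ and we take $K^{r+1}=0$. If $d$ is odd, then $U_{r+1}$ is a complex line with coordinate $x(r+1)$. In that case we define $K^{r+1}$ by $K^{r+1}_\re+iK^{r+1}_\im=x(r+1)^2$, with all other components zero. It has the required property by Lemma \ref{lem.tangent}(3).

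Now let $s\leq r$. Fix $J=J^{s,\delta}$ as in Lemma \ref{lem.block}(2) and put
$$K^s(x)=J(x(s),x(-s))+\theta K^{s+1}(x).$$
By construction, the components of $K^{s+1}$ indexed by $s$, $-s$ and $(0,s)$ are zero. We claim that $K^s$ has the required property for all sufficiently small $\theta>0$.

Otherwise there are positive numbers $\theta_n\to0$ and unit vectors $x_n\to x$ in $U_s$ with
\begin{equation}\label{eq.bad}
J(z_n,w_n)+\theta_nK^{s+1}(x_n)\in T_{x_n},\qquad (z_n,w_n)=(x_n(s),x_n(-s)).
\end{equation}
In the limit we get $J(x(s),x(-s))\in T_x$. By Lemma \ref{lem.block}(2) this forces $x(s)=x(-s)=0$, so $x\in U_{s+1}$.

Next divide \eqref{eq.bad} by $\lambda_n=|z_n|^2+|w_n|^2+\theta_n$. Along a subsequence, the triples $(z_n/\sqrt{\lambda_n},\,w_n/\sqrt{\lambda_n},\,\theta_n/\lambda_n)$ converge to some $(z,w,\theta')$, and
$$J(z,w)+\theta'K^{s+1}(x)\in T_x,\qquad |z|^2+|w|^2+\theta'=1.$$
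The components indexed by $s$, $-s$ and $(0,s)$ vanish on $T_x$ by Lemma \ref{lem.tangent}(3), and they vanish on $K^{s+1}(x)$. So $z=w=0$ by Lemma \ref{lem.block}(1). Then $\theta'=1$ and $K^{s+1}(x)\in T_x$, contrary to the induction hypothesis. This proves the claim.

Take $K=K^1$. It is a linear combination, with positive coefficients, of $K^{r+1}$ and one map $J^{s,\delta}(x(s),x(-s))$ for each $s\leq r$. Its components therefore have the stated form.
\end{proof}

From now on we fix a map $K$ as in Proposition \ref{Prop.transverse}.

\begin{Lemma}\label{lem.perturb}
Let $F^\eps\colon V\to\R^N$ be quadratic maps, defined for small $\eps>0$, such that $F^\eps=H|_V+\eps L+O(\eps^2)$. Suppose that
\begin{equation}\label{eq.LK}
L(x)-L(ix)=K(x)\qquad\text{for all }x\in U.
\end{equation}
Then $F^\eps$ is nonsingular for all sufficiently small $\eps>0$.
\end{Lemma}
\begin{proof}
Suppose that $F^{\eps_n}(x_n,y_n)=0$, where $\eps_n\to0$ and $x_n\to x$, $y_n\to y$ are unit vectors in $V$. Then $H(x,y)=0$, so $y$ is a non-zero real multiple of $ix$. In particular $x\in U$. Dividing the equation by $\eps_n$ gives
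$$L(x_n,y_n)+O(\eps_n)=-H(x_n,y_n/\eps_n)\in T_{x_n}.$$
Hence $L(x,ix)\in T_x$ by Lemma \ref{lem.tangent}(2). Put $x'=x-ix\in U$, so that $ix'=x+ix$. Then
$$K(x')=L(x-ix)-L(x+ix)=-4L(x,ix)\in T_x=T_{x'},$$
which contradicts the choice of $K$.
\end{proof}

\subsection{Choosing the inner product}

\begin{Prop}\label{Prop.shape}
There are an inner product on $V$ with $W\perp iB$, and a nonsingular quadratic map $F\colon V\to\R^N$, such that:
\begin{enumerate}
\item for $c\in\Gamma$, the form $F_c(x)$ is a positive multiple of $\|P_cx\|^2$ for an orthogonal projection $P_c$ of rank $2$;
\item $F_\re(x)$ is a positive multiple of $\|\Pi x\|^2$, where $\Pi$ is the orthogonal projection onto $W$;
\item every other component of $F(a+ib)$ is bilinear in $(a,b)\in W\times B$.
\end{enumerate}
\end{Prop}
\begin{proof}
Give $B$ the positive definite form $G(b)=\sum_{c\in S}\gamma_cb(c)^2$. For small $\eps>0$ we will choose a positive definite form $G_\eps$ on $W$, and give $V$ the norm
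$$\|a+ib\|^2=G_\eps(a)+G(b).$$
Define $F^\eps$ by
\begin{align*}
F^\eps_c&=\Big(\big(1+\tfrac\eps2\eta_c\big)a(c)+\tfrac\eps2\xi_c\,b(-c)\Big)^2+b(c)^2 &&\text{for }c\in\Gamma,\\
F^\eps_\re&=\eps\,G_\eps(a),\\
F^\eps_\nu&=H_\nu+\tfrac\eps2K_\nu &&\text{for all other indices }\nu.
\end{align*}
Condition (2) is then automatic. Condition (3) holds because the forms $g_{j,s}$ and $\Im\big(x(c)^2\big)=2a(c)b(c)$ are bilinear in $(a,b)$. We must choose $G_\eps$ so that (1) holds and Lemma \ref{lem.perturb} applies.

Let $S'=S$ if $M$ is even and $S'=\{0\}\cup S$ if $M$ is odd. Then $|S'|=m+1$. Let $\{\phi_c\}_{c\in S'}$ be the Lagrange basis of $W$ for these nodes. The $\phi_c$ with $c\in S$ form a $G$-orthogonal basis of $B$. So the linear form $b\mapsto b(t)$ on $B$ has squared length
$$\kappa(t)=\sum_{c\in S}\phi_c(t)^2/\gamma_c,$$
which is positive for $t\in\Gamma$.

For a real symmetric matrix $D$ indexed by $S'$, put
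$$\kappa_D(t)=\sum_{c,c'\in S'}D_{cc'}\phi_c(t)\phi_{c'}(t).$$
Suppose that $D$ is positive definite, and that $W$ carries the form with matrix $D^{-1}$ in the coordinates $(a(c))_{c\in S'}$. Then $\kappa_D(t)$ is the squared length of $a\mapsto a(t)$.

Products of two elements of $W$ span the polynomials of degree at most $2m$. Hence the linear map $D\mapsto(\kappa_D(c))_{-m\leq c\leq m}$ is onto $\R^{2m+1}$. Let $D_0$ be the diagonal matrix with entry $1/\gamma_c$ at each $c\in S$, and with entry $0$ at the index $0$ if $M$ is odd. Then $\kappa_{D_0}=\kappa$. Using a linear right inverse of the above map, we extend $D_0$ to a smooth family $D_\eps$, for $\eps$ near $0$, such that
\begin{equation}\label{eq.lengths}
\big(1+\tfrac\eps2\eta_c\big)^2\kappa_{D_\eps}(c)+\big(\tfrac\eps2\xi_c\big)^2\kappa(-c)=\kappa(c)\qquad\text{for }c\in\Gamma,
\end{equation}
and such that $\kappa_{D_\eps}(0)=\eps$ if $M$ is odd. We show that $D_\eps$ is positive definite for small $\eps>0$, and we let $G_\eps$ be the form with matrix $D_\eps^{-1}$.

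If $M$ is even, then $D_0$ is already positive definite, and
$$F^\eps_\re=\eps\sum_{c\in S}\gamma_ca(c)^2+O(\eps^2).$$
If $M$ is odd, then $\kappa_{D_\eps}(0)$ is the diagonal entry of $D_\eps$ at the index $0$. So
$$D_\eps=\begin{pmatrix}\eps&\eps q^{T}\\ \eps q&E\end{pmatrix},\qquad E=\diag(1/\gamma_c)+O(\eps),$$
where $q=q(\eps)\in\R^S$ is smooth. The Schur complement $E-\eps qq^T$ is positive definite for small $\eps>0$, and hence so is $D_\eps$. Writing $\mathbf a=(a(c))_{c\in S}$, we have
$$G_\eps(a)=\eps^{-1}a(0)^2+(\mathbf a-a(0)q)^T(E-\eps qq^T)^{-1}(\mathbf a-a(0)q).$$
Therefore
$$F^\eps_\re=a(0)^2+\eps\sum_{c\in S}\gamma_c\big(a(c)-q_c(0)a(0)\big)^2+O(\eps^2).$$
In this case $a(0)^2=h_0$ on $V$, and $a(0)=0$ on $U$.

For either parity we have shown that $F^\eps=H|_V+\eps L+O(\eps^2)$, where on $U$
$$L_\re=\sum_{c\in S}\gamma_ca(c)^2,\qquad L_c=\eta_ca(c)^2+\xi_ca(c)b(-c),\qquad L_\nu=\tfrac12K_\nu.$$
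Multiplication by $i$ sends $(a,b)$ to $(-b,a)$. Since
$$\Re\big(x(c)^2\big)=a(c)^2-b(c)^2,\qquad \Im\big(x(c)x(-c)\big)=a(c)b(-c)+b(c)a(-c)$$
and $K_\nu(ix)=-K_\nu(x)$, equation \eqref{eq.LK} holds. By Lemma \ref{lem.perturb}, the map $F=F^\eps$ is nonsingular for small $\eps>0$.

It remains to check (1). The form $F^\eps_c$ is the sum of the squares of two linear forms. By \eqref{eq.lengths} both have squared length $\kappa(c)>0$. Their inner product is $\eps\xi_c/2$ times the inner product of $b\mapsto b(-c)$ and $b\mapsto b(c)$. If $\xi_c\neq0$, then $c$ and $-c$ are distinct elements of $S$, and these two evaluations are orthogonal because $G$ is diagonal. So the two linear forms are orthogonal, and (1) follows from Section \ref{sec.nonsing}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{Thm.main}}
Fix the inner product and the map $F$ of Proposition \ref{Prop.shape}. We realize the bilinear components of $F$ as tangent vectors to the Grassmannian at $\Pi$.

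Each bilinear component can be written as $F_\nu(x)=2\langle\Pi x,\Lambda_\nu x\rangle$, where $\Lambda_\nu$ is a real linear operator on $V$ which vanishes on $W$ and maps $iB$ into $W$. The operator $Z_\nu=\Lambda_\nu-\Lambda_\nu^*$ is skew-adjoint and satisfies $\Pi Z_\nu=\Lambda_\nu$. For real $\sigma$ let
$$P_\nu^\sigma=\exp(-\sigma Z_\nu)\,\Pi\,\exp(\sigma Z_\nu).$$
This is an orthogonal projection of rank $m+1=\lceil M/2\rceil$, and
$$\|P_\nu^\sigma x\|^2=\|\Pi\exp(\sigma Z_\nu)x\|^2=\|\Pi x\|^2+\sigma F_\nu(x)+O(\sigma^2)\|x\|^2.$$
Replace each bilinear component $F_\nu$ by $\sigma^{-1}\left(\|P^\sigma_\nu x\|^2-\|\Pi x\|^2\right)$. The resulting quadratic map tends to $F$ as $\sigma\to0$, so it is nonsingular for small $\sigma\neq0$.

Let $\Phi$ consist of the $M-1$ projections $P_c$, the projection $\Pi$, and the projections $P^\sigma_\nu$. It has $N=2M-\alpha(M-1)$ members, with the stated ranks. The nonsingular map just constructed differs from $\sA_\Phi$ by an invertible linear change of coordinates in $\R^N$. Hence $\sA_\Phi$ is injective.\qed

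\subsection{Proof of the corollary}
\begin{proof}[Proof of Corollary \ref{Cor.main}]
We have $\alpha(M-1)=1$ if $M=2^k+1$, and $\alpha(M-1)\geq2$ otherwise. So (1) and (2) follow from Theorem \ref{Thm.main} and the real lower bounds in Section \ref{sec.lower}. The law of large numbers, applied to binary digits, shows that $\alpha(M-1)\geq(\frac12-\eps)\log_2M$ on a set of density one. This gives the first inequality in (3). The second is the general lower bound of Wang and Xu.
\end{proof}

\subsection{An example}
For $M=8$ the space $V$ consists of the complex cubics $x=x_0+x_1t+x_2t^2+x_3t^3$. The eleven Hermitian forms are
$$|x(c)|^2\quad(-3\leq c\leq3),\qquad \Im\big(\overline{x(s)}x(-s)\big)\quad(s=1,2,3),\qquad -2\Im(\overline{x}_0x_2+\overline{x}_1x_3).$$
The perturbation $K$ has two blocks, for the pairs $(x(1),x(-1))$ and $(x(2),x(-2))$. The first seven forms give seven planes. The component $\re$ gives the space $W$ of real cubics. The last four forms and the component $\im$ give five more $4$-dimensional subspaces close to $W$. These $13$ subspaces admit phase retrieval.

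\section{Proof of Theorem \ref{Thm.complex}}
Put $m=M-1$ and identify $\C^M$ with $X$, taking the monomials as an orthonormal basis. Each form $h_c$ is a positive multiple of $\|Px\|^2$ for a projection $P$ of rank one.

Fix $j$ with $m_j\geq1$. As $x$ ranges over $X$, the polynomial $x_{j,\rho}$ ranges over all polynomials of degree at most $d_\rho=\lfloor(m-\rho)/2^j\rfloor$, and $d_\rho$ is $m_j$ or $m_j-1$. For real $u$ put
$$Q_{j,u}(x)=\sum_{\rho=0}^{2^j-1}\frac{|x_{j,\rho}(u)-ix_{j,\rho}(-u)|^2}{2\omega_\rho(u)},\qquad \omega_\rho(u)=\sum_{k=0}^{d_\rho}u^{2k}.$$
The linear forms in the numerators involve disjoint sets of coefficients of $x$, and their squared lengths are the denominators. So $Q_{j,u}(x)=\|Px\|^2$ for an orthogonal projection $P$ of rank $2^j$.

We use the forms $h_c$, together with the forms $Q_{j,s\eps}$ for $j\geq0$ and $1\leq s\leq m_j$. Here $0<\eps\leq1$ will be chosen depending only on $m$. By \eqref{eq.legendre} there are $4m+1-\alpha(m)=4M-3-\alpha(M-1)$ forms.

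Suppose that their polarizations all vanish at $(x,y)$, where $x\neq0$. We claim that $y\in\R\,ix$. We follow the induction in the proof of Proposition \ref{Prop.herm}. Assuming that $y/(ix)\in\R(t^{2^j})$, we must show that the polynomial $f$ of Lemma \ref{lem.descent} is zero. This is automatic if $m_j=0$, so let $m_j\geq1$.

The assumption gives $\Re\big(\overline{x_{j,\rho}(u)}y_{j,\rho}(u)\big)=0$ for all real $u$. Polarizing the identity $|z-iw|^2=|z|^2+|w|^2+2\Im(\overline zw)$, we obtain
$$Q_{j,u}(x,y)=\sum_\rho\frac{f_\rho(u)}{2\omega_\rho(u)}.$$
Since $d_0=m_j$, we have $0\leq\omega_0(u)/\omega_\rho(u)-1\leq u^{2m_j}$. Thus $Q_{j,u}(x,y)=0$ implies
$$|f(u)|\leq u^{2m_j}\sum_\rho|f_\rho(u)|.$$
Give the polynomials of degree less than $2m_j$ the supremum norm on the segment from $0$ to $i$. By Lemma \ref{lem.descent} we have $\|f_\rho\|\leq\|f\|$. Hence
$$|f(s\eps)|\leq C_1\eps^{2m_j}\|f\|\qquad(1\leq s\leq m_j),$$
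where $C_1$, like $C_2$ and $C_3$ below, depends only on $m$. The odd polynomial $u\mapsto f(\eps u)$ is determined linearly by its values at $1,\ldots,m_j$. So its coefficients are at most $C_2\eps^{2m_j}\|f\|$ in absolute value. As $\deg f\leq2m_j-1$, it follows that $\|f\|\leq C_3\eps\|f\|$. For $\eps<1/C_3$ we get $f=0$, which proves the claim.

Now let $v,v'\in X$ have the same measurements, and apply the claim to $x=v+v'$ and $y=v-v'$. Either $v'=-v$, or $(1-i\lambda)v=(1+i\lambda)v'$ for some real $\lambda$. In both cases $v$ and $v'$ differ by a phase.

Finally, let $M\geq5$ be odd. For $\alpha(M-1)=1,2,3$ the complex lower bound in Section \ref{sec.lower} equals $4M-4$, $4M-5$, $4M-6$ respectively. In each case this is $4M-3-\alpha(M-1)$.\qed

\section{The case of generic projections}
We prove Proposition \ref{Prop.generic} by finding a collection for which the equations $\langle P_ix,y\rangle=0$ have a transverse solution. Let $e_1,e_2\in\R^M$ be orthonormal, and let $Y=e_1^\perp\times e_2^\perp$, a space of dimension $2M-2$. If $P$ is a projection with $\langle Pe_1,e_2\rangle=0$, then the function $(u,v)\mapsto\langle P(e_1+u),e_2+v\rangle$ on $Y$ vanishes at the origin. Its derivative there is
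$$\ell_P(u,v)=\langle u,Pe_2\rangle+\langle Pe_1,v\rangle.$$

\begin{Lemma}\label{lem.span}
Let $1\leq k\leq M-1$. As $P$ ranges over the projections of rank $k$ with $\langle Pe_1,e_2\rangle=0$, the forms $\ell_P$ span the dual of $Y$.
\end{Lemma}
\begin{proof}
Suppose that they all vanish at $(u,v)\in Y$. Taking $P$ with $Pe_1=e_1$ and $Pe_2=0$ gives $v\perp e_1$, and by symmetry $u\perp e_2$. So $u$ and $v$ are orthogonal to both $e_1$ and $e_2$. If $v\neq0$, let $P$ be the sum of two projections: the projection onto the line through $e_1+v/\|v\|$, and a projection onto a $(k-1)$-dimensional subspace of $\{e_1,v\}^\perp$ which has $e_2$ as an eigenvector. Then $\langle Pe_1,e_2\rangle=0$ and $\ell_P(u,v)=\|v\|/2\neq0$, a contradiction. Thus $v=0$, and by symmetry $u=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop.generic}]
Since $N\leq\dim Y$, Lemma \ref{lem.span} lets us choose projections $P_1,\ldots,P_N$ of the given ranks, one at a time, so that $\langle P_ie_1,e_2\rangle=0$ and the $\ell_{P_i}$ are linearly independent. By the implicit function theorem, for every nearby collection $(P_1',\ldots,P_N')$ there is $(u,v)\in Y$ with $\langle P'_i(e_1+u),e_2+v\rangle=0$ for all $i$. The vectors $e_1+u$ and $e_2+v$ are non-zero, so none of these collections admits phase retrieval.
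\end{proof}

\begin{Remark}
Suppose that $M\geq3$ is not of the form $2^k+1$, and choose $2M-\alpha(M-1)$ independent uniformly distributed subspaces with the dimensions given in Theorem \ref{Thm.main}. Since nonsingularity is an open condition, that theorem and Proposition \ref{Prop.generic} show that the probability of phase retrieval lies strictly between $0$ and $1$.
\end{Remark}

\end{document}
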